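# A short proof of the existence of the Bartnik–McKinnon solitons

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the theorem of Smoller, Wasserman, Yau and McLeod that the SU(2) Einstein–Yang–Mills equations have a nontrivial, smooth, static, asymptotically flat solution of finite mass. The proof includes their bound $\lambda<2$ on the shooting parameter. With no extra work it gives a solution with any prescribed number of nodes. It uses only the contraction principle, basic ODE theory and a few explicit differential inequalities.

## 1. The theorem and its earlier proofs

Let $e_1,e_2,e_3$ be a basis of $\mathfrak{su}(2)$ with $[e_1,e_2]=e_3$ and cyclic permutations. Consider the metric and connection
$$g=-T^{-2}dt^2+A^{-1}dr^2+r^2(d\theta^2+\sin^2\theta\,d\phi^2),\qquad \alpha=w\,e_1\,d\theta+(\cos\theta\,e_3+w\sin\theta\,e_2)\,d\phi,$$
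where $w,A,T$ are functions of $r$. Write
$$q=1-w^2,\qquad \Phi=r(1-A)-q^2/r .$$
The Einstein–Yang–Mills equations reduce to
$$r^2Aw''+\Phi w'+wq=0,\tag{1a}$$
$$rA'=\Phi/r-2Aw'^2,\tag{1b}$$
$$2rAT'+(2Aw'^2+\Phi/r)\,T=0;\tag{1c}$$
see [1] or [7, §2.4]. This is system (2) of [5], with its misprints corrected.

**Theorem.** *For every integer $n\ge1$ there are a number $\lambda\in(0,2)$ and a solution of* (1) *on $0\le r<\infty$, with $A>0$ and $T>0$, such that:*

1. *$w,A,T$ are analytic functions of $r^2$, with $w(0)=A(0)=1$ and $w''(0)=-\lambda$. The metric and, in a suitable gauge, the connection are smooth on $\mathbb R^4$.*
2. *$|w|<1$ for $r>0$, and $w$ has exactly $n$ zeros. If $n=1$, then $w'<0$ for all $r>0$.*
3. *As $r\to\infty$, we have $(w,w')\to((-1)^n,0)$ and $(A,T)\to(1,1)$, and $r(1-A)$ tends to a finite positive limit.*

The case $n=1$ is the main theorem of [5, 6].

### Earlier proofs

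Bartnik and McKinnon [1] found the solutions numerically. Smoller, Wasserman, Yau and McLeod [5, 6] proved the case $n=1$ by shooting in $\lambda$. Their main difficulty is to exclude a zero of $A$ on the limiting orbit. This takes several cases, one of which uses continuation into the complex plane. Smoller and Wasserman [4] extended the result to all $n$.

The simplest earlier proof known to me is that of Breitenlohner, Forgács and Maison [2]. Its scheme is also set out, for a related system, in [3, §§3–4]. They introduce variables in which $A=0$ is not a singularity. They then classify all orbits as singular, regular or oscillating. Finally they study the limits of small and large $\lambda$, and the orbits near each regular and each oscillating orbit.

### What is new

The theorem is known. The contribution here is a proof that needs no classification of orbits. We stop each orbit as soon as $A=0$ or $|w|=1$, and we take the largest $\lambda$ whose orbit avoids $A=0$ and has at most $n$ zeros of $w$. The only orbits we must follow to infinity are then eventually monotone, and these are easy to handle.

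| Step in the scheme of [2] | In this paper |
|---|---|
| Analysis of singular orbits up to their singularity | Not needed |
| Analysis of oscillating orbits and their neighbours | Not needed |
| Asymptotics of general global orbits | Only eventually monotone orbits (Lemma 3) |
| The limit of large $\lambda$ | A barrier made of two inequalities (Lemma 4) |
| The limit of small $\lambda$, and the neighbours of regular orbits | One explicit energy estimate for both (Lemma 5) |

We use no rescaling limit, invariant manifold, expansion at infinity, numerical computation or induction on $n$. The paper [2] also proves results that we do not recover, including the classification itself and the existence of black holes.

Several ingredients are borrowed. The variables of §3, the energy $H$ and the bounds on $\kappa$ come from [2]. The threshold $\lambda=2$ is from [5, 6], and so, as I recall, is the idea of comparing $A$ with $w^2$. The principle that an orbit near a soliton gains at most one zero is from [4, 2]. Everything we use about the system (1) is proved below.

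## 2. The centre

Put $h=q/r^2$ and $v=-ww'/r$, so that $w^2=1-r^2h$. Where $w>0$ and $A>0$, equations (1a,b) are equivalent to
$$
\begin{aligned}
rh'&=2(v-h),\\
rv'&=\frac{h-v+r^2h^2(v-1)}{A}-\frac{r^2v^2}{w^2},\\
rA'&=1-A-r^2h^2-\frac{2r^2v^2A}{w^2}.
\end{aligned}\tag{2}
$$
For the second line, note that $rv'=-v-w'^2-ww''$, and that (1a) says $-Aww''=w^2h-(1-A-r^2h^2)v$.

**Lemma 1.** *There is $\delta>0$ such that, for each $\lambda\in[0,3]$, equations* (1a,b) *have a solution on $[0,\delta]$ with $w,A>0$, given by convergent power series in $r^2$:*
$$w=1-\tfrac12\lambda r^2+\cdots,\qquad A=1-\lambda^2r^2+\cdots .$$
*The values of $w,w',A$ at $r=\delta$ are continuous in $\lambda$. For $\lambda=0$ the solution is $w\equiv A\equiv1$.*

*Proof.* With $y=(h-\lambda,\,v-\lambda,\,A-1)$, system (2) reads
$$ry'-Ly=G_\lambda(r^2,y),\qquad Ly=(2y_2-2y_1,\;y_1-y_2,\;-y_3).$$
Here $G_\lambda$ is a power series in $(r^2,y)$ that converges on a fixed polydisc and depends continuously on $\lambda$. Each of its monomials either contains $r^2$ or is at least quadratic in $y$.

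Work in the Banach space of series $y=\sum_{k\ge1}c_kr^{2k}$ with norm $\sum|c_k|\delta^{2k}$. This norm is submultiplicative on scalar series. The operator $r\frac{d}{dr}-L$ multiplies $c_k$ by the matrix $2k-L$. The eigenvalues of $L$ are $0,-1,-3$, so the operator has an inverse bounded independently of $\delta$.

On the ball $\|y\|\le\delta$, the map $G_\lambda$ has norm $O(\delta^2)$ and Lipschitz constant $O(\delta)$, uniformly in $\lambda$. So for small $\delta$, the map $(r\frac d{dr}-L)^{-1}G_\lambda$ is a uniform contraction of this ball. Its fixed point is continuous in $\lambda$ and is $0$ for $\lambda=0$. Set $w=\sqrt{1-r^2h}$. The coefficient $-\lambda^2$ is read off from the last line of (2). ∎

## 3. A regular system

Following [2], define
$$N=\sqrt A,\qquad \tau=\int_\delta^r\frac{ds}{sN(s)},\qquad p=\dot w=rNw',\qquad H=2p^2-q^2,$$
where a dot denotes $d/d\tau$. Define $\kappa$ by
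$$2\kappa N=1+N^2+H/r^2.\tag{3}$$
Then
$$
\begin{gathered}
\dot r=rN,\qquad \dot w=p,\qquad \dot p=(2N-\kappa)p-wq,\\
\dot N=(\kappa-N)N-2p^2/r^2,\qquad \dot\kappa=1-\kappa^2+2p^2/r^2 .
\end{gathered}\tag{4}
$$

To check this, rewrite (3) as $\Phi/r=2(\kappa-N)N-2p^2/r^2$. Since $rA'=2\dot N$, equation (1b) is the equation for $\dot N$. We then have
$$r^2Aw''=\dot p-(N+\dot N/N)\,p,\qquad \Phi w'=(\kappa-N+\dot N/N)\,p,$$
so (1a) is the equation for $\dot p$. That equation gives
$$\dot H=4(2N-\kappa)\,p^2.\tag{5}$$
Finally, differentiating (3) gives
$$2N\dot\kappa=\dot H/r^2-2NH/r^2-2(\kappa-N)\dot N=2N(1-\kappa^2+2p^2/r^2).$$

Lemma 1 thus gives a solution of (4) for $\tau\le0$, with $(w,p,N,\kappa)\to(1,0,1,1)$ as $\tau\to-\infty$. Its maximal continuation in $\{r>0\}$ is called *the orbit of $\lambda$*. On this orbit $N$ is allowed to change sign.

Orbits are analytic in $\tau$, so (3) holds along the whole orbit. Reading the computation above backwards, we see that $(w,A)=(w,N^2)$ solves (1a,b) for as long as $N>0$.

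For $\lambda>0$, four facts follow directly from (3) and (4).

- **(F1)** *If $w\in\{0,\pm1\}$, then $p\ne0$.* Otherwise $w$ would be constant, by uniqueness.
- **(F2)** *On an interval where $0<|w|<1$, once $|w|$ starts to decrease, it continues to do so with $p\neq0$.* Indeed, at a critical point $w\ddot w=-w^2q<0$, so every critical point is a strict local maximum of $|w|$. In particular, $0<w<1$ for $\tau\le0$.
- **(F3)** *$N$ is negative after any zero of $N$.* Indeed, $N\exp\left(-\int_0^\tau(\kappa-N)\right)$ is strictly decreasing, because the analytic function $p$ has only isolated zeros.
- **(F4)** *$N=0$ and $|w|=1$ never hold together.* Otherwise (3) would give $0=1+2p^2/r^2$.

**Lemma 2.** *On any interval $(-\infty,\tau_1)$ on which the orbit exists with $N>0$ and $|w|\le1$, we have*
$$1\le\kappa\le2-N,\qquad |p|\le7 .$$

*Proof.* We have $\dot\kappa>0$ whenever $0<\kappa<1$. Also
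$$\dot\kappa+\dot N=1-\tfrac14(\kappa+N)^2-\tfrac34(\kappa-N)^2,$$
which is negative whenever $\kappa+N>2$. Since $\kappa,N\to1$ as $\tau\to-\infty$, the bounds on $\kappa$ follow. They imply $N\le1$ and $|2N-\kappa|\le2$.

On an interval where $|p|\ge1$, we therefore have $|\dot p|\le2|p|+1\le3|\dot w|$. There $w$ is monotone with values in $[-1,1]$, so $|p|$ changes by at most $6$. Since $p\to0$ as $\tau\to-\infty$, we get $|p|\le7$. ∎

For $\lambda>0$, let $\tau_*>0$ be the first time at which $|w|=1$ or $N=0$. There are three mutually exclusive cases.

- The orbit **escapes** if $|w(\tau_*)|=1$.
- The orbit **collapses** if $N(\tau_*)=0$.
- The orbit is **global** if there is no such time. We then put $\tau_*=\infty$.

A global orbit exists for all $\tau$, by Lemma 2 and the resulting bound $\delta\le r\le\delta e^\tau$ for $\tau\ge0$. We also count the flat orbit $\lambda=0$ as global, with $\tau_*=\infty$.

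Let $Z(\lambda)\in\{0,1,\dots,\infty\}$ be the number of zeros of $w$ in $(-\infty,\tau_*)$.

## 4. Three lemmas

**Lemma 3.** *On a global orbit with $Z<\infty$, we have $|w|\to1$, $p\to0$, $H\to0$, $N\to1$ and $r\to\infty$ as $\tau\to\infty$.*

*Proof.* This is clear for $\lambda=0$, so let $\lambda>0$. By (F2), $w$ is eventually monotone. Hence it has a limit $w_\infty$, and $\int_0^\infty|p|\,d\tau<\infty$. By Lemma 2, $\dot p$ is bounded, so $p\to0$.

Since $\kappa\ge1$ and $r\ge\delta$, we now have $\dot\kappa\le-2(\kappa-1)+o(1)$, so $\kappa\to1$. Also $\dot p\to-w_\infty(1-w_\infty^2)$, and this limit must vanish because $p$ is bounded. Thus $w_\infty\in\{0,\pm1\}$.

Suppose $w_\infty=0$. For large $\tau$ we have $0<w^2\le\frac18$ and $|2N-\kappa|\le\frac54$. Then $u=-p/w$ satisfies
$$\dot u=u^2+(2N-\kappa)u+1-w^2\ \ge\ u^2-\tfrac58(1+u^2)+\tfrac78\ \ge\ \tfrac14(1+u^2).$$
This makes $\arctan u$ unbounded, which is impossible.

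Hence $|w|\to1$ and $H\to0$. By (3),
$$(1-N)^2=2N(\kappa-1)-H/r^2\to0 .$$
Finally, $\dot r=rN$ gives $r\to\infty$. ∎

**Lemma 4.** *If $2<\lambda\le3$, the orbit collapses.*

*Proof.* We claim that
$$v>2\quad\text{and}\quad A<w^2\qquad\text{for all }\tau<\tau_* .$$
By Lemma 1, both inequalities hold for small $r>0$. Suppose there is a first point before $\tau_*$ at which one fails. Up to and including that point, $w^2\ge A>0$, so (2) applies. Also $h>2$ there, because $(r^2h)'=2rv$.

If $v=2$ at that point, then
$$rv'=\frac{h-2+r^2h^2}{A}-\frac{4r^2}{w^2}>0 .$$
If $A=w^2$ at that point, then
$$r(A-w^2)'=r^2\big[h(1-h)+2v(1-v)\big]<0 .$$
Neither is possible at a first failure, so the claim holds.

It follows that $Z=0$, and that $1-w^2>2r^2\ge2\delta^2$ on $[0,\tau_*)$. So the orbit does not escape, and by Lemma 3 it is not global. ∎

**Lemma 5.** *Suppose that at some time $\tau_1<\tau_*$,*
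$$r>30,\qquad N>\tfrac34,\qquad |w|>\tfrac12,\qquad H>-\tfrac1{16}.\tag{6}$$
*Then the orbit does not collapse, and $w$ has at most one zero in $(\tau_1,\tau_*)$.*

*Proof.* We work on $[\tau_1,\tau_*)$, where $r>30$. At a point where $N=\frac34$, Lemma 2 would give $\dot N\ge\frac3{16}-\frac{98}{900}>0$. So $N>\frac34$ throughout, and the orbit does not collapse.

Hence $2N-\kappa\ge3N-2>\frac14$, and (5) gives $\dot H\ge p^2$. In particular $H>-\frac1{16}$ throughout. Wherever $|w|\le\frac12$, we therefore have
$$2p^2=H+q^2>-\tfrac1{16}+\tfrac9{16}=\tfrac12,$$
that is, $|p|>\frac12$.

To reach a zero, $|w|$ must fall from $\frac12$ to $0$. On the way, $H$ gains at least $\int|p|\,|dw|\ge\frac14$. From that zero onwards $H>0$, and so $p\ne0$. Thus $w$ is strictly monotone and does not vanish again. ∎

## 5. Proof of the theorem

### Nearby orbits

Fix $\lambda\in[0,3]$ and an integer $k\ge0$. The following hold for all $\mu\in[0,3]$ sufficiently close to $\lambda$.

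- **(a)** If $Z(\lambda)>k$, then $Z(\mu)>k$.
- **(b)** If the orbit of $\lambda$ collapses, so does that of $\mu$.
- **(c)** If the orbit of $\lambda$ escapes, so does that of $\mu$, and $Z(\mu)\le Z(\lambda)$.
- **(d)** If the orbit of $\lambda$ is global and $Z(\lambda)<\infty$, then the orbit of $\mu$ does not collapse, and $Z(\mu)\le Z(\lambda)+1$.

Each statement follows from continuous dependence for (4) on a compact interval $[0,\tau_1]$. Strict inequalities on this interval persist for nearby $\mu$. If $w(\tau_1)\ne0$, so does the number of zeros of $w$, since these zeros are simple by (F1). It remains to choose $\tau_1$.

For (a), take $\tau_1<\tau_*$ just after the $(k+1)$-st zero. Then $N>0$ and $|w|<1$ on $[0,\tau_1]$.

For (b), take $\tau_1$ just after $\tau_*$. By (F3) and (F4), $N(\tau_1)<0$ and $|w|<1$ on $[0,\tau_1]$.

For (c), again take $\tau_1$ just after $\tau_*$. By (F1) and (F4), $|w(\tau_1)|>1$ and $N>0$ on $[0,\tau_1]$.

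For (d), use Lemma 3 to choose $\tau_1>0$, beyond all zeros of $w$, at which (6) holds. The orbit of $\mu$ then also satisfies (6) at $\tau_1$. On $[0,\tau_1]$ it has $N>0$ and exactly $Z(\lambda)$ zeros of $w$. Either it has escaped by time $\tau_1$, or Lemma 5 applies. In both cases (d) follows.

### Shooting

Fix $n\ge1$, and let
$$S=\{\mu\in[0,3]:\ \text{the orbit of }\mu\text{ does not collapse, and }Z(\mu)\le n\}.$$
This set contains $0$. It is closed by (a) and (b), and it lies in $[0,2]$ by Lemma 4. Let
$$\lambda=\max S .$$
The orbit of $\lambda$ does not escape, since otherwise (c) would put larger numbers in $S$. So it is global. If $Z(\lambda)<n$, then (d) would put larger numbers in $S$. So $Z(\lambda)=n$, and in particular $\lambda>0$. By (d), orbits with parameter slightly above $\lambda$ do not collapse, so Lemma 4 gives $\lambda<2$.

### The resulting spacetime

By Lemma 3, this orbit gives an analytic solution $(w,A)=(w,N^2)$ of (1a,b) on $0<r<\infty$. It has $A>0$ and $|w|<1$, and as $r\to\infty$,
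$$A\to1,\qquad w\to(-1)^n,\qquad rw'=p/N\to0 .$$

If $n=1$, then (F1) and (F2) give $w'<0$ up to and including the zero of $w$. After a later critical point, $|w|$ would decrease forever by (F2), contradicting $|w|\to1$. So $w'<0$ for all $r>0$.

By (1b) and Lemma 2,
$$0<\big(r(1-A)\big)'=\frac{2p^2+q^2}{r^2}\le\frac{99}{r^2}.$$
Hence $r(1-A)$ increases from $0$ to a finite positive limit, which is twice the total mass. In particular, $\Phi$ is bounded.

Now define
$$T(r)=\exp\int_r^\infty\left(\frac{w'(s)^2}{s}+\frac{\Phi(s)}{2s^2A(s)}\right)ds .$$
The integrand is $O(s^{-2})$ at infinity, and by Lemma 1 it is odd and analytic near $0$. So $T$ is a positive solution of (1c), it is analytic in $r^2$, and $T\to1$ at infinity. In particular, $T'(0)=0$.

Finally, pass to Cartesian coordinates $x\in\mathbb R^3$ with $r=|x|$, and put $X=\sum_a x^ae_a$. In these coordinates and the standard regular gauge [7, §2.2], the fields are
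$$g=-T^{-2}dt^2+|dx|^2+\frac{1-A}{r^2A}\,(x\cdot dx)^2,\qquad \alpha=\frac{w-1}{r^2}\,[X,dX].$$
The functions $T^{-2}$, $(1-A)/(r^2A)$ and $(w-1)/r^2$ are analytic in $|x|^2$. Both fields are therefore smooth on all of $\mathbb R^4$. This proves the theorem. ∎
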